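\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[DIV=13]{typearea}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}_{q,\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Dynamic ASEP, duality and the roots of a quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Borodin--Corwin duality between the dynamic ASEP and the standard ASEP. Each height is encoded by a quadratic polynomial, in such a way that a step in space multiplies one of the two roots by $q$. The duality for any number of particles then follows from two identities for these quadratics. One of the identities also leads to the expectation of the duality function under half-stationary initial data, with no use of orthogonal polynomials.
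\end{abstract}

\maketitle

\section{Introduction}

The main purpose of this paper is to give a short proof of the Markov duality, due to Borodin and Corwin \cite[Theorem 2.3]{BC}, between the asymmetric simple exclusion process (ASEP) and the dynamic ASEP of \cite{IRF}, whose jump rates depend on the height. The result is restated below as Theorem \ref{thm.duality}.

The proof in \cite{BC}, modeled on that of \cite[Theorem 4.2]{BCS}, is the most elementary one that we know. It splits the dual particles into clusters and divides by the duality function. It then expresses the resulting ratios through a table of eight rational functions, indexed by the local slopes, and telescopes along each cluster. Later, Groenevelt and Wagenaar \cite{GW} and Kuan and Zhou \cite{KZ} obtained dualities for more general, higher spin, dynamic models. Their duality functions are nested products of basic hypergeometric functions, and their proofs rest on the representation theory of $U_q(\mathfrak{sl}_2)$ (twisted primitive elements in \cite{GW}, the Drinfeld twister in \cite{KZ}).

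We regard each factor of the duality function as a value of a quadratic polynomial, and use the two roots of that polynomial as coordinates. In these coordinates the dynamic parameter $\alpha$ disappears, and upward and downward jumps obey a single rule. The key observation is that the duality function, for every fixed height function, satisfies the two-body boundary condition of ASEP. This does not involve the dynamics, and it holds because two products have the same four linear factors. Once it is known, the exclusion rule can be ignored, and only the one-particle case remains. No clusters, ratios or telescoping sums appear.

Several ingredients are not new. The factorization of the duality function is used in \cite[Section 4]{BC} and displayed in \cite[Section 2.6.5]{Kuan}. The one-particle identity, which we reprove, is the case $n=1$ of the duality, and underlies the microscopic Hopf--Cole transform of \cite{CGM}. Trading the exclusion rule for a boundary condition is the basic device of the coordinate Bethe ansatz \cite{Bethe,TW,BCS}. It is applied in \cite[Corollary 2.11]{BC} to contour integrals, after the duality has been established. We apply it instead to the duality function itself.

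Our second result is a new proof of the evaluation \cite[Theorem 2.7]{BC} of the duality function on half-stationary initial data. The original argument uses the completeness of the continuous $q^{-1}$-Hermite polynomials and a basic hypergeometric summation. We need only the same boundary condition and a one-step conditional expectation. (For a related use of local relations and induction, in non-dynamic vertex models, see \cite{BK}.)

\subsubsection*{Outline}
In Section \ref{sec.main} we define the processes and state Theorem \ref{thm.duality} (Markov duality) and Theorem \ref{thm.initial} (evaluation on initial data). They are proved in Sections \ref{sec.duality} and \ref{sec.half}. The proofs use no result from the papers cited above.

\section{Main results}\label{sec.main}

Throughout, $q\in(0,1)$ and $\alpha\in(0,\infty)$ are fixed. We keep the notation of \cite{BC}.

\subsection{Dynamic ASEP}

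\begin{definition}
Let $\mathcal{S}$ be the set of integer sequences $\vec s=(s_x)_{x\in\Z}$ with $|s_{x+1}-s_x|=1$ for all $x$. The \emph{dynamic ASEP} $\vec s(t)$ is the Markov process on $\mathcal S$ with transitions
\begin{equation}\label{eq.rates}
s_x\mapsto s_x-2\ \text{ at rate }\ \frac{q(1+\alpha q^{-s_x})}{1+\alpha q^{-s_x+1}},
\qquad
s_x\mapsto s_x+2\ \text{ at rate }\ \frac{1+\alpha q^{-s_x}}{1+\alpha q^{-s_x-1}},
\end{equation}
each permitted only if its outcome lies in $\mathcal S$. We write $\LL$ for its generator, acting on local functions.

Let $\mathcal X^n=\{\vec x\in\Z^n: x_1>\cdots>x_n\}$. In the \emph{$n$-particle ASEP}, each coordinate decreases by one at rate $1$ and increases by one at rate $q$, and moves leading out of $\mathcal X^n$ are blocked. We write $L^n_{1,q}$ for its generator.
\end{definition}

At most one jump is available at each site, and the rates \eqref{eq.rates} are at most $1$. Hence $\vec s(t)$ has the usual graphical construction: the sites carry independent rate one Poisson clocks, and when a clock rings, the available jump (if any) is made with probability equal to its rate.

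\subsection{Markov duality}

For $\vec x\in\Z^n$ and $\vec s\in\mathcal S$, set
\begin{equation}\label{eq.Z}
Z_{n;q,\alpha}(\vec x;\vec s)=\prod_{k=1}^n\Big(q^{-x_k}-\alpha^{-1}q^{2(k-1)}-q^{k-1}\big(q^{\frac{-s_{x_k}-x_k}{2}}-\alpha^{-1}q^{\frac{s_{x_k}-x_k}{2}}\big)\Big).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.3]{BC}}]\label{thm.duality}
Let $n\ge1$, $\vec x\in\mathcal X^n$ and $\vec s\in\mathcal S$. With $\LL$ acting on $\vec s$ and $L^n_{1,q}$ acting on $\vec x$,
\begin{equation}\label{eq.duality}
\LL Z_{n;q,\alpha}(\vec x;\vec s)=L^n_{1,q}Z_{n;q,\alpha}(\vec x;\vec s).
\end{equation}
Moreover, the dynamic ASEP started from $\vec s$ satisfies
\begin{equation}\label{eq.evolution}
\frac{\partial}{\partial t}\EE\big[Z_{n;q,\alpha}(\vec x;\vec s(t))\big]=L^n_{1,q}\,\EE\big[Z_{n;q,\alpha}(\vec x;\vec s(t))\big].
\end{equation}
\end{theorem}

\subsection{Initial data evaluation formulas}

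To solve \eqref{eq.evolution} one needs the value of the expectation at time zero.

\begin{definition}\label{def.initial}
The \emph{step} height function $\vec s_{\rm step}$ is $s_x=|x|$. The \emph{half-stationary} height function $\vec s_{\rm half}$ has $s_x=x$ for $x\ge1$, and $s_0,s_{-1},\ldots$ are sampled in turn. Given all heights to the right of $x$, we take $s_x=s_{x+1}+1$ with probability $q^{s_{x+1}}/(\alpha+q^{s_{x+1}})$, and $s_x=s_{x+1}-1$ otherwise.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.7]{BC}}]\label{thm.initial}
For $n\geq 1$ and all integers $x_1\ge\cdots\ge x_n$,
\begin{align}
\frac{Z_{n;q,\alpha}(\vec x;\vec s_{\rm step})}{\prod_{k=1}^n(1+\alpha^{-1}q^{k-1})}&=\prod_{k=1}^n\big(q^{-x_k\mathbf 1_{x_k\le0}}-q^{k-1}\big),\label{eq.step}\\
\frac{\alpha^n}{q^{n(n-1)/2}}\,\EE\big[Z_{n;q,\alpha}(\vec x;\vec s_{\rm half})\big]&=\prod_{k=1}^n\big(q^{(1-x_k)\mathbf 1_{x_k\le1}}-q^{k-1}\big).\label{eq.half}
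\end{align}
\end{theorem}

As in \cite{BC}, the first formula is a substitution, which we carry out now. The second is proved in Section \ref{sec.half}.

\begin{proof}[Proof of \eqref{eq.step}]
If $x_1\ge0$, the $k=1$ factor vanishes both in \eqref{eq.Z} and on the right-hand side of \eqref{eq.step}. Otherwise every $x_k$ is negative, and the $k$-th factor of \eqref{eq.Z} equals $(1+\alpha^{-1}q^{k-1})(q^{-x_k}-q^{k-1})$.
\end{proof}

\begin{remark}
We have corrected two misprints in the arXiv version of \cite[Theorem 2.7]{BC}. There, the normalizing product in \eqref{eq.step} multiplies $Z_{n;q,\alpha}$, and the product in \eqref{eq.half} stops at $n-1$.
\end{remark}

\section{Proof of Theorem \ref{thm.duality}}\label{sec.duality}

Attach to each site $x$ the quadratic polynomial
\[
P_x(z)=(z-a_x)(z-b_x),\qquad\text{where}\quad a_x=-\alpha\, q^{\frac{-s_x-x}{2}}<0,\quad b_x=q^{\frac{s_x-x}{2}}>0.
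\]
The $k$-th factor of \eqref{eq.Z} is $-\alpha^{-1}P_{x_k}(q^{k-1})$. Therefore
\begin{equation}\label{eq.F}
Z_{n;q,\alpha}(\vec x;\vec s)=(-\alpha)^{-n}F(\vec x),\qquad\text{where}\quad F(\vec x)=F(\vec x;\vec s)=\prod_{k=1}^nP_{x_k}(q^{k-1}).
\end{equation}

A step to the left multiplies exactly one root by $q$. Indeed, $(a_x,b_x)$ equals $(qa_{x+1},b_{x+1})$ if $s_x=s_{x+1}-1$, and $(a_{x+1},qb_{x+1})$ if $s_x=s_{x+1}+1$. Given $x$, let $u$ be the root of $P_{x+1}$ which gets multiplied and $v$ the other one, so that
\begin{equation}\label{eq.uv}
P_{x+1}(z)=(z-u)(z-v),\qquad P_x(z)=(z-qu)(z-v).
\end{equation}
There are two possibilities for the next step, from $x$ to $x-1$.
\begin{itemize}
\item If $s_{x-1}\ne s_{x+1}$, then $P_{x-1}$ has roots $q^2u,\,v$, and $s_x$ cannot jump.
\item If $s_{x-1}=s_{x+1}$, then $P_{x-1}$ has roots $qu,\,qv$. The jump of $s_x$ changes the roots of $P_x$ from $qu,\,v$ to $u,\,qv$, and it occurs at rate $(v-qu)/(v-u)$.
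\end{itemize}
To check the rate, put $w=\alpha q^{-s_{x+1}}=-a_{x+1}/b_{x+1}$. At a local minimum $u/v=-w$, and \eqref{eq.rates} gives the rate $(1+qw)/(1+w)$. At a local maximum $v/u=-w$, and \eqref{eq.rates} gives $(q+w)/(1+w)$. Each of these equals $(v-qu)/(v-u)$.

\begin{lemma}\label{lem.local}
For all $\vec s\in\mathcal S$, $x\in\Z$ and $z\in\mathbb R$,
\begin{gather}
P_x(z)P_x(qz)+qP_{x+1}(z)P_{x+1}(qz)=(1+q)P_{x+1}(z)P_x(qz),\label{eq.two}\\
\LL P_x(z)=P_{x-1}(z)+qP_{x+1}(z)-(1+q)P_x(z).\label{eq.one}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq.uv},
\[
Q(z):=(1+q)P_x(z)-qP_{x+1}(z)=(z-q^2u)(z-v).
\]
Identity \eqref{eq.two} says that $P_x(z)P_x(qz)=P_{x+1}(z)Q(qz)$, and both of these products equal
\[
q\,(z-u)(z-qu)(z-v)(qz-v).
\]

Identity \eqref{eq.one} says that $\LL P_x=P_{x-1}-Q$. If $s_x$ cannot jump, both sides are zero. Otherwise the jump changes $P_x(z)$ by $(z-u)(z-qv)-(z-qu)(z-v)=(1-q)(v-u)z$. Multiplying by the rate gives
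\[
\LL P_x(z)=(1-q)(v-qu)z=(z-qu)(z-qv)-(z-q^2u)(z-v)=P_{x-1}(z)-Q(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq.duality}]
Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. Since the $x_k$ are distinct, a jump of $\vec s$ changes at most one factor of $F(\vec x)$. So $\LL$ acts on one factor at a time, and \eqref{eq.one} gives
\[
\LL F(\vec x)=\sum_{k=1}^n\Big[\big(F(\vec x-e_k)-F(\vec x)\big)+q\big(F(\vec x+e_k)-F(\vec x)\big)\Big].
\]
This is $L^n_{1,q}F(\vec x)$ plus the terms of the blocked moves. Blocked moves come in pairs: for each $k$ with $x_k=x_{k+1}+1$, particle $k$ cannot move left and particle $k+1$ cannot move right. Such a pair contributes
\[
F(\vec x-e_k)+qF(\vec x+e_{k+1})-(1+q)F(\vec x),
\]
which is zero by \eqref{eq.two} with $x=x_{k+1}$ and $z=q^{k-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.evolution}]
This is Dynkin's formula. As $F$ is unbounded, we include the routine integrability check. Let $\pi_x$ be the Poisson number of rings at $x$ during $[0,T]$. A jump at $x$ multiplies $a_x$ and $b_x$ by $q^{\pm1}$. So for each fixed $\vec y$, the quantity $\sup_{t\le T}|F(\vec y;\vec s(t))|$ is at most a constant times $q^{-2(\pi_{y_1}+\cdots+\pi_{y_n})}$, which is integrable. By \eqref{eq.duality}, the process
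\[
F(\vec x;\vec s(t))-\int_0^tL^n_{1,q}F(\vec x;\vec s(r))\,dr
\]
is a local martingale. Since $L^n_{1,q}$ is a finite sum, the bound makes it a martingale, and also shows that each $\EE[F(\vec y;\vec s(t))]$ is continuous in $t$. Taking expectations and differentiating yields \eqref{eq.evolution}.
\end{proof}

\section{Proof of Theorem \ref{thm.initial}}\label{sec.half}

Only \eqref{eq.half} is left to prove, so let $\vec s=\vec s_{\rm half}$. If $x_1\ge1$, then $b_{x_1}=1$ and both sides vanish. We may therefore work on the set $\mathcal W^n=\{\vec x\in\Z^n:1\ge x_1\ge\cdots\ge x_n\}$. We compare the random quadratics $P_x$ with the deterministic ones
\[
R_x(z)=z\,(z-q^{1-x}).
\]
In view of \eqref{eq.F}, formula \eqref{eq.half} asserts that
\[
D_n(\vec x):=\EE\Big[\prod_{k=1}^nP_{x_k}(q^{k-1})\Big]-\prod_{k=1}^nR_{x_k}(q^{k-1})
\]
vanishes on $\mathcal W^n$. This will follow from two recursions.

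First, $R_{x+1}$ and $R_x$ have the form \eqref{eq.uv}, with $u=q^{-x}$ and $v=0$. The proof of \eqref{eq.two} used nothing else, so \eqref{eq.two} holds for $R$ as well as for $P$. Thus
\begin{equation}\label{eq.recA}
D_n(\vec x)=(1+q)D_n(\vec x+e_k)-qD_n(\vec x+e_k+e_{k+1})\qquad\text{if }x_k=x_{k+1}.
\end{equation}

Second, fix $x\le0$, condition on the heights to the right of $x$, and write $(a,b)=(a_{x+1},b_{x+1})$. Since $a/b=-\alpha q^{-s_{x+1}}$, Definition \ref{def.initial} says that $(a_x,b_x)$ equals $(a,qb)$ with probability $b/(b-a)$, and $(qa,b)$ with probability $-a/(b-a)$. In both cases the product of the roots is $qab$. Their sum has conditional mean
\[
\frac{b(a+qb)-a(qa+b)}{b-a}=q(a+b).
\]
Consequently,
\[
\EE\big[P_x(z)\,\big|\,(s_y)_{y>x}\big]=qP_{x+1}(z)+(1-q)z^2.
\]
Likewise $R_x(z)=qR_{x+1}(z)+(1-q)z^2$. Applying these relations to the last factor of each product, we find
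\begin{equation}\label{eq.recB}
D_n(\vec x)=qD_n(\vec x+e_n)+(1-q)q^{2(n-1)}D_{n-1}(x_1,\ldots,x_{n-1})\qquad\text{if }0\ge x_1>\cdots>x_n,
\end{equation}
where $D_0=0$.

We now argue by induction on $n$ and, for fixed $n$, on the nonnegative integer $\sum_k(1-x_k)$. Let $\vec x\in\mathcal W^n$. If $x_1=1$, then $D_n(\vec x)=0$ because $P_1(1)=R_1(1)=0$. If $x_1\le0$ and the coordinates are distinct, use \eqref{eq.recB}. Otherwise, use \eqref{eq.recA} with the smallest $k$ for which $x_k=x_{k+1}$; this choice keeps $\vec x+e_k$ and $\vec x+e_k+e_{k+1}$ in $\mathcal W^n$. In both of the last two cases, every term on the right-hand side vanishes by the induction hypothesis. Hence $D_n(\vec x)=0$, which proves \eqref{eq.half}. \qed

\end{document}
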